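\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{result}{Result}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Random matrices with independent entries:\\
necessary and sufficient conditions for a spectral limit}}
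\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bose, Saha, Sen and Sen proved that a symmetric matrix with independent entries has a limiting spectral distribution (LSD) if the scaled moments of its entries converge uniformly and satisfy Carleman's condition. We replace these sufficient conditions by exact ones that need no moments.

Suppose the entries are i.i.d.\ for each $n$, and assume nothing else. We show that the LSD exists if and only if the difference of two row sums converges in distribution. Sufficiency is essentially known. Necessity rests on a uniqueness theorem: the LSD determines the infinitely divisible limit of this difference. In particular, the laws of Wigner and of Ben Arous and Guionnet are the only non-trivial scaling limits for a fixed entry distribution.

For independent, asymptotically negligible entries with a negligible matrix of truncated means, we characterise tightness of the spectrum, existence of the LSD, and convergence to the semi-circular law. An example shows that in this generality the law of a typical row sum neither determines the LSD nor is determined by it.
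\end{abstract}

\noindent\textbf{Key words and phrases.} Limiting spectral distribution, Wigner matrix, infinitely divisible law, domain of attraction, semi-circular distribution, Poisson Galton--Watson tree, matching polynomial.

\smallskip
\noindent\textbf{AMS 2020 Subject Classifications.} Primary 60B20; Secondary 60E07, 60F05.

\section{Introduction}\label{sec:intro}

For a real symmetric $n\times n$ matrix $A$, let $\mu_A$ be the measure that gives mass $1/n$ to each eigenvalue, counted with multiplicity. This is the \emph{empirical spectral distribution} of $A$. Throughout, $W_n=(x_{ij})$ is a real symmetric $n\times n$ matrix whose entries $x_{ij}$, $i\le j$, are independent. Their laws may depend on $i$, $j$ and $n$.

A probability measure $\mu$ is the \emph{limiting spectral distribution} (LSD) of $W_n$ if $\mu_{W_n}\to\mu$ weakly almost surely. For such matrices this is equivalent to convergence in probability, and also to $\E\mu_{W_n}\to\mu$; see Section \ref{sec:tools}. We write $\beta_k(\mu)$ for the $k$th moment of $\mu$, and $\musc$ for the semi-circular law of variance one.

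Four earlier results set the scene. In the first, only the scaling depends on $n$.

\begin{result}\label{res:fixed}
(Wigner, see \cite{BS}; Ben Arous and Guionnet \cite{BAG}) Let $X_{ij}$, $i\le j$, be independent copies of $X$. If $X$ has variance one, then $(X_{ij}/\sqrt n)$ has LSD $\musc$. If $X$ is in the domain of attraction of an $\alpha$-stable law, $0<\alpha<2$, and $b_n=\inf\{u:\PP(|X|>u)\le 1/n\}$, then $(X_{ij}/b_n)$ has an LSD $\mu^{(\alpha)}$ that depends only on $\alpha$.
\end{result}

The second is the theorem that we improve. It brings together the sparse case, the triangular arrays of Zakharevich \cite{Zak}, and variance profiles of the kind studied by Zhu \cite{Zhu}.

\begin{result}\label{res:bsss}
(Bose, Saha, Sen and Sen \cite[Theorem 2.1]{BSSS}) Let $y_{ij}=x_{ij}\one\{|x_{ij}|\le t_n\}$ for some $t_n\in[0,\infty]$. Suppose that:
\begin{enumerate}
\item[(i)] for each $k$, $n\E y_{ij}^{2k}=g_{2k,n}(i/n,j/n)$, where the $g_{2k,n}$ are bounded, Riemann integrable, and converge uniformly to $g_{2k}$;
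\item[(ii)] for each $k$ and each $\alpha<1$, $n^\alpha\max_{i,j}|\E y_{ij}^{2k-1}|\to0$;
\item[(iii)] the moment sequence with even cumulants $\sup g_{2k}$ and zero odd cumulants satisfies Carleman's condition.
\end{enumerate}
Then $(y_{ij})$ has an LSD, whose moments are sums over special symmetric partitions. It is also the LSD of $W_n$ if $n^{-1}\sum_{i,j}(x_{ij}-y_{ij})^2\to0$ in probability. It is semi-circular if and only if $g_{2k}=0$ for $k>1$ and $\int g_2(x,y)\,dy$ is constant.
\end{result}

For identically distributed entries, moments are known to be unnecessary.

\begin{result}\label{res:jung}
(Jung \cite{Jung}) Suppose that for each $n$ the entries above the diagonal are i.i.d., and that the diagonal is zero. If $\sum_jx_{1j}$ converges in distribution, then $W_n$ has an LSD, which is determined by the limit law.
\end{result}

These three results give sufficient conditions only. Converse results have concerned the semi-circular law. Girko \cite[Theorem 9.4.1]{Gir90} states that Lindeberg's condition is necessary for it when the entries are centred and have variance $1/n$. For unequal variances there is the following.

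\begin{result}\label{res:chin}
(Chin \cite{Chin}) Put $s_{ij}=\E[x_{ij}^2\one\{|x_{ij}|\le1\}]$. Suppose that $n^{-1}\sum_{i,j}(\E[x_{ij}\one\{|x_{ij}|\le1\}])^2\to0$, that $n^{-1}\sum_{i,j}\PP(|x_{ij}|>\eps)\to0$ for all $\eps>0$, and that $n^{-1}\sum_{i\in J_n}\sum_js_{ij}\to0$ whenever $|J_n|=o(n)$. Then the LSD is $\musc$ if and only if $n^{-1}\sum_i|\sum_js_{ij}-1|\to0$.
\end{result}

Our goal is to find conditions that are both necessary and sufficient, as Gnedenko and Kolmogorov \cite{GK} do for sums of independent variables. Theorem \ref{thm:iid} does this for entries that are i.i.d.\ for each $n$, with no further hypothesis. It supplies converses to Results \ref{res:fixed} and \ref{res:jung}. Its main point is that the LSD determines the L\'evy--Khintchine data of the entries. If the data are determined by their moments, this can be read off the moment formula of Result \ref{res:bsss}. In general we prove it with matching polynomials and an argument from complex analysis. Theorems \ref{thm:main} and \ref{thm:profile} treat entries that are not identically distributed. They remove the moment, uniformity, Riemann integrability and Carleman hypotheses from Result \ref{res:bsss}, and the Lindeberg and margin hypotheses from Result \ref{res:chin}.

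We describe the limits by a fixed point equation, for which we claim no novelty. Girko \cite{Gir77,Gir90,Gir01} obtained limit theorems and ``canonical equations'' of this kind for asymptotically negligible entries without moments, under boundedness or continuity conditions on the array. The formulation on trees is that of \cite{BL,BCC,Jung}; see \cite{AHM} for sparse inhomogeneous graphs. To our knowledge, the uniqueness theorem, the tightness criterion and the necessity statements below are new.

Section \ref{sec:main} states the results. Section \ref{sec:tools} develops the tools, and Section \ref{sec:proofs} contains the proofs. Section \ref{sec:disc} compares the results with Results \ref{res:bsss} and \ref{res:chin}, and shows what fails for entries that are not identically distributed.

\section{Main results}\label{sec:main}

Let $[n]=\{1,\dots,n\}$ and $I_i=(\frac{i-1}n,\frac in]$. We centre the entries at their truncated means:
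\[
a_{ij}=\E[x_{ij}\one\{|x_{ij}|\le1\}],\qquad \xi_{ij}=x_{ij}-a_{ij},\qquad A_n=(a_{ij}),\qquad \Xi_n=(\xi_{ij}).
\]

\noindent\textbf{Assumption N.} (i) $\max_{i,j}\PP(|x_{ij}|>\eps)\to0$ for every $\eps>0$. (ii) $\mu_{A_n}\to\delta_0$ weakly.

\medskip
Part (ii) holds, for instance, if $\rank A_n=o(n)$ or $\Tr A_n^2=o(n)$. By an \emph{array} we mean a symmetric random matrix $Y=(y_{ij})$ with independent entries for $i\le j$.

\begin{definition}
A \emph{profile} is a finite measure on $[0,1]^2\times[0,\infty)$ that is invariant under $(x,y,t)\mapsto(y,x,t)$ and has the form $K=dx\,K_x(dy,dt)$. The profile of an $n\times n$ array $Y$ is
\[
K[Y]=n\,\frac t{1+t}\,\PP(y_{ij}^2\in dt)\,dx\,dy\qquad\text{for }(x,y)\in I_i\times I_j.
\]
We put $K_n=K[\Xi_n]$. A sequence of profiles $K'_n$ \emph{converges} to $K$ if
\begin{equation}\label{eq:conv}
\int_0^1|K'_{n,x}(f)-K_x(f)|\,dx\to0\quad\text{for every bounded continuous }f(y,t).
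\end{equation}
\end{definition}

Let $e_s(t)=(1+t)(1-e^{-st})/t$ and $e_s(0)=s$, so that $0\le e_s\le1+s$. For a profile $K$ and $w>0$, consider the following equation for the laws of variables $h_x\in[0,1]$:
\begin{equation}\label{eq:rde}
h_x\overset{d}{=}\frac w{w+S_x},\qquad \E e^{-sS_x}=\exp\Big(-\int\E[e_{sh_y}(t)]\,K_x(dy,dt)\Big),\quad s\ge0 .
\end{equation}
Lemmas \ref{lem:fp} and \ref{lem:exist} show that it has a unique solution, and that there is a unique symmetric probability measure $\mu_K$ with
\[
\int\frac w{w+\lambda^2}\,\mu_K(d\lambda)=m_K(w):=\int_0^1\E h_x\,dx\qquad\text{for all }w>0.
\]
If $K=dx\,dy\,\kappa(dt)$, we write $\mu_\kappa$ for $\mu_K$. For $\kappa=\delta_0$ the equation is $h=w/(w+h)$, and $\mu_\kappa=\musc$. For $K=K_n$ it is a system of $n$ equations, with exponents $\sum_j\E[1-\exp(-s\xi_{ij}^2h_j)]$. The measure $\mu_{K_n}$ plays the role of Gnedenko's accompanying law. Finally, for an array $Y$ put
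\[
\tau(Y)=\min_{J\subset[n]}\frac1n\Big(|J|+\sum_{i,j\notin J}\E[y_{ij}^2\wedge1]\Big).
\]

\begin{theorem}\label{thm:main}
Suppose Assumption N holds.
\begin{enumerate}
\item[(a)] The sequence $\E\mu_{W_n}$ is tight if and only if $\mu_{K_n}$ is tight, and if and only if
\begin{equation}\label{eq:T}
\lim_{L\to\infty}\limsup_{n\to\infty}\tau(\Xi_n/L)=0 .
\end{equation}
\item[(b)] $W_n$ has LSD $\mu$ if and only if $\mu_{K_n}\to\mu$ weakly.
\item[(c)] $W_n$ has LSD $\musc$ if and only if there are $J_n\subset[n]$ with $|J_n|=o(n)$ such that, for all $\eps>0$,
\begin{equation}\label{eq:sc}
\frac1n\sum_{i,j\notin J_n}\PP(|\xi_{ij}|>\eps)\to0,\qquad
\frac1n\sum_{i\notin J_n}\Big|\sum_{j\notin J_n}\E[\xi_{ij}^2\one\{|\xi_{ij}|\le1\}]-1\Big|\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

The next theorem is the direct extension of Result \ref{res:bsss}, with a converse. For $B\subset[0,1]$, let $W_n^B=(x_{ij}\one\{i/n,j/n\in B\})$, and let $K^B$ be the restriction of $K$ to $\{x,y\in B\}$.

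\begin{theorem}\label{thm:profile}
Suppose Assumption N holds, and let $K$ be a profile.
\begin{enumerate}
\item[(a)] If $K_n\to K$, then $W_n$ has LSD $\mu_K$. More generally, $W_n^B$ has LSD $\mu_{K^B}$ for every finite union $B$ of intervals.
\item[(b)] Suppose that $n\E[\xi_{ij}^2\wedge1]$ is uniformly bounded, and that $K=dx\,dy\,\kappa_{xy}(dt)$ with $\kappa_{xy}$ of uniformly bounded mass. If $W_n^B$ has LSD $\mu_{K^B}$ whenever $B$ is a union of at most two intervals, then $K_n\to K$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (a) the limit may be unbounded, and it may be singular in $y$. For example, band matrices of width $o(n)$ have limit profiles carried by $\{x=y\}$. The bounds in (b) hold in the setting of Result \ref{res:bsss}. We have not removed them.
\end{remark}

In the identically distributed case no assumption is needed.

\begin{theorem}\label{thm:iid}
\begin{enumerate}
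\item[(a)] The map $\kappa\mapsto\mu_\kappa$ is one-to-one on the finite measures on $[0,\infty)$.
\item[(b)] Suppose that for each $n$ the $x_{ij}$, $i\le j$, are i.i.d.\ with characteristic function $\varphi_n$. Then $W_n$ has an LSD if and only if $\sum_{j=1}^n(x_{1j}-x_{2j})$ converges in distribution. This happens if and only if, for some finite measure $\kappa$ on $[0,\infty)$,
\begin{equation}\label{eq:LK}
|\varphi_n(u)|^n\to\exp\Big(-\int\frac{1+t}t\,(1-\cos u\sqrt t)\,\kappa(dt)\Big)\qquad\text{for all }u\in\mathbb R,
\end{equation}
where the integrand is $u^2/2$ at $t=0$. The LSD is then $\mu_\kappa$.
\end{enumerate}
\end{theorem}

Every symmetric infinitely divisible law arises in \eqref{eq:LK}: take its $n$th convolution root as the law of the entries. So these laws are in bijection with the possible LSDs.

\begin{cor}\label{cor:fixed}
Let $X_{ij}$, $X_j$, $X_j'$ be independent copies of any real random variable, and let $b_n>0$. Then $(X_{ij}/b_n)$ has an LSD other than $\delta_0$ if and only if $b_n^{-1}\sum_{j\le n}(X_j-X_j')$ converges to a non-degenerate law. That law is $\alpha$-stable for some $\alpha\in(0,2]$. The LSD is a dilate of $\musc$ if $\alpha=2$, and of $\mu^{(\alpha)}$ if $\alpha<2$.
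\end{cor}

\section{Profiles, trees and matchings}\label{sec:tools}

Let $d(\mu,\nu)$ be the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over $1$-Lipschitz $f$ of total variation at most $1$. This distance is convex and metrises weak convergence of probability measures. The rank and Hoffman--Wielandt inequalities \cite[Appendix A]{BS} give
\begin{equation}\label{eq:rank}
d(\mu_A,\mu_B)\le\min\big\{n^{-1}\rank(A-B),\ (n^{-1}\Tr(A-B)^2)^{1/2}\big\}.
\end{equation}
Changing the entries $x_{ij}$, $j\le i$, for one $i$ is a perturbation of rank at most $2$. So McDiarmid's inequality and the Borel--Cantelli lemma give $\int f\,d\mu_{W_n}-\E\int f\,d\mu_{W_n}\to0$ almost surely for each such $f$. Hence the three modes of convergence in Section \ref{sec:intro} agree.

Fix a profile $K$ and $w>0$. Let $Q=(Q_x)$ be a measurable family of laws on $[0,1]$, defined up to null sets. With $h_y\sim Q_y$, put
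\[
\rho_x(s)=\int\E[e_{sh_y}(t)]\,K_x(dy,dt).
\]
This is the Laplace exponent of $S_x=\int_{\{t=0\}}\E h_y\,K_x(dy,dt)+\sum th$, where the sum runs over a Poisson process of intensity $t^{-1}(1+t)K_x(dy,dt)Q_y(dh)$ on $\{t>0\}$. Let $(TQ)_x$ be the law of $w/(w+S_x)$. Then \eqref{eq:rde} reads $TQ=Q$. Put $Q^0_x=\delta_1$ and $Q^k=T^kQ^0$. The use of monotonicity and symmetry in the next proof follows \cite{BLS,Salez}.

\begin{lemma}\label{lem:fp}
In the stochastic order, $Q^{2k}$ decreases and $Q^{2k+1}$ increases to the unique fixed point of $T$. If $h_x$ and $h_y'$ are independent and have the fixed point laws, then
\begin{equation}\label{eq:id}
1-m_K(w)=\int\E\Big[\frac{(1+t)h_xh_y'}{w+th_xh_y'}\Big]\,K(dx,dy,dt).
\end{equation}
In particular, $m_K(w)\to1$ as $w\to\infty$.
\end{lemma}

\begin{proof}
The map $T$ reverses the stochastic order. By dominated convergence, it is continuous under weak convergence for almost every $x$. So $Q^{2k}\downarrow Q^+$ and $Q^{2k+1}\uparrow Q^-$, with $Q^-\le Q^+$ and $TQ^\pm=Q^\mp$. Every fixed point lies between $Q^-$ and $Q^+$.

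For any $Q$, take $h_y'\sim Q_y$ independent of $S_x$, and put $h_x=w/(w+S_x)$. We have $\E[S_xe^{-sS_x}]=\rho_x'(s)\E e^{-sS_x}$ and $\rho_x'(s)=\int(1+t)\E[h_y'e^{-sth_y'}]K_x(dy,dt)$. Therefore
\[
\E[1-h_x]=\int_0^\infty e^{-sw}\E[S_xe^{-sS_x}]\,ds
=\int\E\Big[\frac{(1+t)h_y'}{w+S_x+th_y'}\Big]K_x(dy,dt)
=\int\E\Big[\frac{(1+t)h_xh_y'}{w+th_xh_y'}\Big]K_x(dy,dt).
\]
Integrate over $x$. By the symmetry of $K$, the right side is the same for $Q=Q^+$ and $Q=Q^-$. So $Q^+$ and $Q^-$ have the same integrated mean, and hence they coincide. This also proves \eqref{eq:id}. Its right side is at most $\int\frac{1+t}{w+t}\,dK$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:cont}
If profiles $K_n'$ converge to $K$, then $m_{K_n'}(w)\to m_K(w)$. If $K=dx\,dy\,\kappa(dt)$, it is enough that \eqref{eq:conv} holds for functions of $t$ alone.
\end{lemma}

\begin{proof}
For families $Q,R$, let $\delta(y)$ be the $L^1$ Wasserstein distance between $Q_y$ and $R_y$, and put $\|Q-R\|=\int\delta$. Since $|\partial_he_{sh}(t)|\le s(1+t)$, symmetry gives, for any profile $K'$ and any $L$,
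\[
\int\big|\rho_x^{K',Q}(s)-\rho_x^{K',R}(s)\big|\,dx\le s(1+L)\int\delta(y)K_y'(1)\,dy+(1+s)K'(t>L).
\]
The functions $K'_{n,y}(1)$ converge in $L^1(dy)$, so they are uniformly integrable. Also $\sup_nK_n'(t>L)\to0$ as $L\to\infty$. Thus the left side tends to $0$ with $\|Q-R\|$, uniformly over $K'\in\{K,K_1',K_2',\dots\}$.

Now let $\|Q_n-Q\|\to0$. Approximate $Q$ by a family $R$ that is weakly continuous in $y$, and apply \eqref{eq:conv} to $f(y,t)=\int e_{sh}(t)R_y(dh)$. We get $\rho_x^{K_n',Q_n}(s)\to\rho_x^{K,Q}(s)$ in $L^1(dx)$ for each $s$. Pass to subsequences along which this holds for almost every $x$ and all rational $s$. This shows that $\|T_nQ_n-TQ\|\to0$, where $T_n$ is the map for $K_n'$. By induction, each iterate for $K_n'$ converges to the corresponding iterate for $K$. By Lemma \ref{lem:fp}, even and odd iterates bound the fixed point from above and below, and the first claim follows. In the second case $Q^k_y$ does not depend on $y$, so we may take $R=Q^k$.
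\end{proof}

To an array $Y$ we attach a weighted Galton--Watson tree. The root has a uniform type in $[n]$. For each $j$, a vertex of type $i$ has a Poisson number, of mean $1$, of children of type $j$. The edges to these children carry independent copies of $y_{ij}$. Let $\nu_k$ be the spectral measure at the root of the weighted adjacency matrix of the tree cut at depth $k$.

\begin{lemma}\label{lem:exist}
The measure $\mu_K$ exists for every profile, and in Lemma \ref{lem:cont} we have $\mu_{K_n'}\to\mu_K$. Given that the root has type $i$, the variable $\int w(w+\lambda^2)^{-1}d\nu_k$ has the law $Q_x^k$, $x\in I_i$, of the profile $K[Y]$. Moreover $\E\nu_k\to\mu_{K[Y]}$.
\end{lemma}

\begin{proof}
We use the continuity theorem for Stieltjes transforms. If symmetric laws have transforms $\int w(w+\lambda^2)^{-1}d\mu$ that converge to $m(w)$ for $w>0$, and $m(\infty)=1$, then they converge to the unique symmetric law with transform $m$.

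A tree is bipartite, so $\nu_k$ is symmetric. Schur's formula at the point $\sqrt{-w}$ shows that its transform obeys $h=w/(w+\sum_cy_c^2h_c)$, where $c$ runs over the children of the root. This gives the law $Q^k$. By Lemma \ref{lem:fp}, $\E\nu_k$ converges to a law with transform $m_{K[Y]}$.

For general $K$, define $K^r$ by replacing $t$ with $(t\vee r^{-1})\wedge r$ and averaging $(x,y)$ over dyadic squares of side $2^{-r}$. Dominated convergence and martingale convergence give $K^r\to K$. Each $K^r$ is the profile of an array whose size is a large power of $2$. Lemmas \ref{lem:fp} and \ref{lem:cont} now give the remaining claims.
\end{proof}

Call two circuits equivalent if they differ by a relabelling of the vertices. Let $\Omega(k)$ be the set of classes of circuits of length $k$ whose graph is a tree. These are the circuits behind the special symmetric partitions of \cite{BSSS}. A circuit $\omega\in\Omega(k)$ crosses each edge $uv$ an even number $m_{uv}$ of times. Put
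\[
H(\omega,Y)=\frac1n\sum_{\pi}\prod_{uv}\E\,y_{\pi(u)\pi(v)}^{m_{uv}},
\]
where $\pi$ runs over all maps from the vertices of $\omega$ to $[n]$.

\begin{lemma}\label{lem:bounded}
Let $Y_n$ be arrays with $|y_{ij}|\le L$ and $\sum_j\E y_{ij}^2\le D$ for all $i$. Then
\begin{equation}\label{eq:mom}
\beta_k(\mu_{K[Y_n]})=\sum_{\omega\in\Omega(k)}H(\omega,Y_n)\le k^k(1+L+D)^k .
\end{equation}
If also $\delta_n:=\max\E y_{ij}^2\to0$ and $n^{-1}\sum_{i,j}(\E y_{ij})^2\to0$, then $d(\E\mu_{Y_n},\mu_{K[Y_n]})\to0$.
\end{lemma}

\begin{proof}
For $r\ge k$, counting closed walks in the Poisson tree gives $\beta_k(\E\nu_r)=\sum_\omega H(\omega,Y_n)$. Summing over labels from the leaves inwards gives $H\le L^{k-2b}D^b$ when $\omega$ has $b$ edges. Also $|\Omega(k)|\le k^k$. Letting $r\to\infty$ proves \eqref{eq:mom}, since the higher moments are bounded.

Put $b_{ij}=\E y_{ij}$ and $Y_n'=(y_{ij}-b_{ij})$. By \eqref{eq:rank}, $d(\mu_{Y_n},\mu_{Y_n'})\to0$. Expand $n^{-1}\E\Tr(Y_n')^k$ over classes of circuits. A class with an edge crossed only once contributes $0$. In any other class, each edge contributes a factor at most $C\E y_{ij}^2$. Sum over the labels along a spanning tree. Each remaining edge or loop then gives a factor $C\delta_n$. So the total is $O(\delta_n)$ plus the sum of the $H(\omega,Y_n')$ restricted to injective $\pi$. Non-injective $\pi$ contribute $O(\delta_n)$, because a repeated label replaces a row sum by one term.

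For even $m$, we have $|\E(y_{ij}-b_{ij})^m-\E y_{ij}^m|\le C(|b_{ij}|\E y_{ij}^2+b_{ij}^2)$. The sum of these bounds over $i,j$ is $o(n)$. Replacing one edge factor at a time gives $H(\omega,Y_n')-H(\omega,Y_n)\to0$. Thus the moments of $\E\mu_{Y_n'}$ and $\mu_{K[Y_n]}$ differ by $o(1)$. By \eqref{eq:mom}, every subsequential limit of these moments satisfies Carleman's condition. The claim follows.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $Y$ be an array, $J\subset[n]$, $0<L\le\infty$, and $y_{ij}'=y_{ij}\one\{|y_{ij}|\le L,\ i,j\notin J\}$. Then both $d(\E\mu_Y,\E\mu_{Y'})$ and $d(\mu_{K[Y]},\mu_{K[Y']})$ are at most
\[
\frac{2|J|}n+\frac1n\sum_{i,j\notin J}\PP(|y_{ij}|>L).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:rank}. For the second we may assume that the entries are bounded, by truncation and Lemma \ref{lem:exist}. Form an $n\ell\times n\ell$ array with blocks of size $\ell\times\ell$. An entry of block $(i,j)$ is a copy of $y_{ij}$ with a random sign with probability $1/\ell$, and is $0$ otherwise. This array has profile $K[Y]$. By Lemma \ref{lem:bounded}, its expected spectral distribution tends to $\mu_{K[Y]}$ as $\ell\to\infty$. The same holds for $Y'$. Apply the first bound to the enlarged arrays and let $\ell\to\infty$.
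\end{proof}

We now prepare the uniqueness theorem. Let $\HH=\{\re w>0\}$. Let $\mathcal Z$ be the set of analytic functions $Z$ on $\HH$ with $\re Z(w)\ge\re w$. Let $\mathcal Z_L$ consist of those $Z\in\mathcal Z$ with $|Z(w)-w|\le L$ for $\re w\ge1$. For a finite measure $\kappa$ on $[0,\infty)$, put
\[
\Phi_\kappa(s)=\int e_s\,d\kappa,\qquad G_\kappa(w)=\int\frac{\mu_\kappa(d\lambda)}{w+\lambda^2},\quad w\in\HH .
\]
The function $\Phi_\kappa$ is continuous on $[0,\infty)$, vanishes at $0$, and is real analytic on $(0,\infty)$. It determines $\kappa$, since $\Phi_\kappa'(s)=\int(1+t)e^{-st}\kappa(dt)$.

The next lemma expresses $G_{\kappa_1}-G_{\kappa_0}$ through random changes of variable. The recursion in its proof is that of Heilmann and Lieb \cite{HL}.

\begin{lemma}\label{lem:match}
Let $\kappa_0,\kappa_1$ have compact support in $(0,\infty)$, and put
\[
F(w)=\int_0^\infty e^{-sw}\big(\Phi_{\kappa_1}(s)-\Phi_{\kappa_0}(s)\big)\,ds .
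\]
There are random $Z_n\in\mathcal Z$ such that
\[
G_{\kappa_0}(w)-G_{\kappa_1}(w)=\lim_{n\to\infty}\E\big[Z_n'(w)F(Z_n(w))\big],\qquad w\in\HH .
\]
For every $s>0$, with $L=2/s+1/s^2$, we have $\PP(Z_n\notin\mathcal Z_L)\le4\max\{\Phi_{\kappa_0}(s),\Phi_{\kappa_1}(s)\}$.
\end{lemma}

\begin{proof}
Give the edges of the complete graph on $[n]$ weights $t_{ij}\ge0$. For $V\subset[n]$ let
\[
P_V(w)=\sum_{\mathcal M}\prod_{ij\in\mathcal M}\frac{t_{ij}}w,
\]
where $\mathcal M$ runs over the matchings in $V$, including the empty one. Splitting according to the partner of $v$ gives
\begin{equation}\label{eq:HL}
h_v^V:=\frac{P_{V\setminus v}}{P_V}=\frac w{w+S_v^V},\qquad S_v^V=\sum_{j\in V\setminus v}t_{vj}h_j^{V\setminus v}.
\end{equation}
For $w\in\HH$, let $\Gamma_w$ be the convex cone spanned by $1$ and $w$. If $S\in\Gamma_w$, then $|w+S|\ge|w|$ and $w/(w+S)\in\Gamma_w$. So, by induction on $|V|$, we have $P_V(w)\neq0$, $h_v^V\in\Gamma_w$ and $|h_v^V|\le1$. Write $P=P_{[n]}$. Counting matched vertices gives $-2wP'=\sum_v(P-P_{[n]\setminus v})$, that is,
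\[
M(w):=\frac1{nw}\sum_vh_v^{[n]}=\frac1w+\frac2n\,\frac{P'(w)}{P(w)} .
\]

Set $t_{12}=0$, and put $S=S_1^{[n]}$, $\tilde S=S_2^{[n]\setminus1}$ and
\[
Z=\frac{wP}{P_{[n]\setminus\{1,2\}}}=\frac{(w+S)(w+\tilde S)}w=w+S+\tilde S+\frac{S\tilde S}w .
\]
The last three terms have arguments between $-|\arg w|$ and $|\arg w|$, so $Z\in\mathcal Z$. With $R_i=\sum_{j\ge3}t_{ij}$, we have $|Z-w|\le R_1+R_2+R_1R_2$ for $\re w\ge1$. Raising $t_{12}$ from $0$ to $t$ multiplies $P$ by $1+t/Z$. It therefore changes $M$ by
\begin{equation}\label{eq:change}
\frac2nZ'\Big(\frac1{Z+t}-\frac1Z\Big)=-\frac2nZ'\int_0^\infty e^{-sZ}(1-e^{-st})\,ds .
\end{equation}

For $u\in[0,1]$ let $\kappa_u=(1-u)\kappa_0+u\kappa_1$. For large $n$, let the weights be i.i.d.\ under $\PP_u$, with law $\frac{1+t}{nt}\kappa_u(dt)$ on $(0,\infty)$ and the remaining mass at $0$. Differentiate the product measure in $u$. By \eqref{eq:change} and exchangeability of the $\binom n2$ edges,
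\begin{equation}\label{eq:interp}
\E_0M(w)-\E_1M(w)=\frac{n-1}n\int_0^1\E_u\big[Z'(w)F(Z(w))\big]\,du .
\end{equation}
Let $Z_n$ be $Z$ under the mixture $\int_0^1\PP_u\,du$. Since $\E_u[1-e^{-sR_i}]\le\Phi_{\kappa_u}(s)$, we have $\PP_u(R_i>1/s)\le2\Phi_{\kappa_u}(s)$. This gives the bound on $\PP(Z_n\notin\mathcal Z_L)$.

It remains to show that $\E_uM\to G_{\kappa_u}$. The edges of non-zero weight form a sparse Erd\H{o}s--R\'enyi graph. Its ball of radius $k$ about vertex $1$ converges in total variation to a Poisson Galton--Watson tree with i.i.d.\ weights. Let $w>0$, and suppose that the ball is a tree. Apply \eqref{eq:HL} $k$ times, and replace the remaining $h$'s either all by $0$ or all by $1$. This traps $h_1^{[n]}$ between two variables whose laws converge to $Q^{k-1}$ and $Q^k$. Lemma \ref{lem:fp} gives $\E_uM(w)\to G_{\kappa_u}(w)$. Since $|M|\le1/|w|$, Vitali's theorem extends this to $\HH$.
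\end{proof}

The last lemma says that such an average cannot annihilate $F$. As in Simon's local Borg--Marchenko theorem \cite{Simon}, exponential decay of a transform is used to force vanishing near the origin.

\begin{lemma}\label{lem:key}
Let $\kappa_0\ne\kappa_1$ be any finite measures on $[0,\infty)$, let $F$ be defined as in Lemma \ref{lem:match}, and let $0<L<\infty$. There is a $w_0\in\HH$ with $F(w_0)\neq0$ such that
\[
\big|\E[Z'(w_0)F(Z(w_0))]\big|\ge\tfrac12|F(w_0)|
\]
for every random $Z\in\mathcal Z$ with $\PP(Z\notin\mathcal Z_L)\le1/8$.
\end{lemma}

\begin{proof}
Put $\Delta=\Phi_{\kappa_1}-\Phi_{\kappa_0}\not\equiv0$ and $\Lambda(\sigma)=\sup_{\re w\ge\sigma}|F(w)|>0$. By the Riemann--Lebesgue lemma and the maximum principle, the supremum is attained on the line $\re w=\sigma$. Since $\Delta(0+)=0$ and $|\Delta(s)|\le C(1+s)$,
\begin{equation}\label{eq:decay}
\sigma\Lambda(\sigma)\le\int_0^\infty\sigma e^{-s\sigma}|\Delta(s)|\,ds\to0\qquad\text{as }\sigma\to\infty .
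\end{equation}
By the three lines theorem, $\log\Lambda$ is convex. Its slope therefore increases to some limit $-a\le0$.

Suppose $a>0$. Then $\Lambda(\sigma)\le Ce^{-a\sigma}$ for $\sigma\ge1$. Laplace inversion gives
\[
\Big|\int_0^s(s-v)\Delta(v)\,dv\Big|=\Big|\frac1{2\pi}\int_{\re w=\sigma}e^{sw}\frac{F(w)}{w^2}\,dw\Big|\le\frac{e^{s\sigma}\Lambda(\sigma)}{2\sigma}.
\]
Letting $\sigma\to\infty$ shows that $\Delta=0$ on $(0,a)$. By analyticity $\Delta\equiv0$, a contradiction. So $a=0$, and $\Lambda(\sigma-r)/\Lambda(\sigma)\to1$ for each fixed $r$.

Take $r=16L$. By \eqref{eq:decay}, there are arbitrarily large $\sigma$ with $\sigma'\Lambda(\sigma')\le\sigma\Lambda(\sigma)$ for all $\sigma'\ge\sigma$. Choose such a $\sigma$ with $\sigma>1+r$ and $\Lambda(\sigma-r)\le2\Lambda(\sigma)$. Choose $w_0$ with $\re w_0=\sigma$ and $|F(w_0)|=\Lambda(\sigma)$. Write $Z$ and $Z'$ for the values at $w_0$.

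For every $Z\in\mathcal Z$, the Schwarz--Pick lemma gives $|Z'|\le\re Z/\sigma$. Hence
\[
|Z'F(Z)|\le\frac{\re Z}\sigma\,\Lambda(\re Z)\le\Lambda(\sigma).
\]
If $Z\in\mathcal Z_L$, Cauchy's estimate gives $|Z'-1|\le L/(\sigma-1)\le1/8$. It also gives $|F'|\le\Lambda(\sigma-r)/r$ on $\{\re w\ge\sigma\}$, so that $|F(Z)-F(w_0)|\le\Lambda(\sigma)/8$. Thus $|Z'F(Z)-F(w_0)|$ is at most $\Lambda(\sigma)/4$ on $\mathcal Z_L$, and at most $2\Lambda(\sigma)$ elsewhere. Its expectation is at most $\Lambda(\sigma)/2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:iid} and Corollary \ref{cor:fixed}}\label{sec:proofs}

We need two more lemmas. The first handles the centring.

\begin{lemma}\label{lem:centre}
Let $X$ have a median in $[-\frac12,\frac12]$, and let $X'$ be an independent copy. Put $a=\E[X\one\{|X|\le1\}]$ and $\xi=X-a$. For $L\ge1$,
\[
\E[(\xi/L)^2\wedge1]\le13\,\E[((X-X')/L)^2\wedge1].
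\]
If $|a|\le\frac12$ and $L\ge2$, then $|\E[\xi\one\{|\xi|\le L\}]|\le4(L+1)\E[\xi^2\wedge1]$.
\end{lemma}

\begin{proof}
Let $c$ be the median, and $p=\E[((X-c)/L)^2\wedge1]$. The symmetrisation inequality $\PP(|X-c|>u)\le2\PP(|X-X'|>u)$ gives $p\le2\E[((X-X')/L)^2\wedge1]$. From $a-c=\E[(X-c)\one\{|X|\le1\}]-c\,\PP(|X|>1)$ we get $|a-c|\le\frac32\E[|X-c|\wedge1]$. So $(a-c)^2/L^2\le\frac94p$, and $\E[(\xi/L)^2\wedge1]\le2p+\frac92p$.

For the second claim, note that $\E[\xi\one\{|X|\le1\}]=a\,\PP(|X|>1)$ and $\{|X|\le1\}\subset\{|\xi|\le L\}$. So the truncated mean is at most $(L+1)\PP(|X|>1)$ in absolute value. Finally, $\PP(|X|>1)\le4\E[\xi^2\wedge1]$.
\end{proof}

The second lemma bounds the entries in terms of the spectrum. Put $\mathcal N(W)=\E\int(\lambda^2\wedge1)\,\mu_W(d\lambda)$.

\begin{lemma}\label{lem:tight}
For any array $W$ and an independent copy $W'$, we have $\tau((W-W')/2)\le80\,\mathcal N(W)$.
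\end{lemma}

\begin{proof}
By Weyl's inequality, the number of singular values of $(A+B)/2$ above any level is at most the sum of the corresponding numbers for $A$ and $B$. So $\mathcal N((A+B)/2)\le\mathcal N(A)+\mathcal N(B)$. In particular, $Y=(W-W')/2$ satisfies $\mathcal N(Y)\le2\mathcal N(W)$.

Suppose $\hat Y$ is obtained by setting some entries of $Y$ to zero, by a rule that depends only on the $|y_{ij}|$ and on independent randomness. The entries of $Y$ have symmetric laws, so $2\hat Y-Y$ has the law of $Y$. Hence
\begin{equation}\label{eq:mask}
\mathcal N(\hat Y)\le2\mathcal N(Y)\le4\mathcal N(W).
\end{equation}

Let $p_{ij}=\E[y_{ij}^2\wedge1]$. Choose $\theta_{ij}=\theta_{ji}\in[0,1]$ to maximise $\sum\theta_{ij}$, subject to $\sum_j\theta_{ij}p_{ij}\le\frac14$ for every $i$. Let $J$ be the set of $i$ for which equality holds. By maximality, $\theta_{ij}=1$ for $i,j\notin J$. Therefore
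\[
q:=\frac1n\sum_{i,j}\theta_{ij}p_{ij}\ge\frac{\tau(Y)}4 .
\]
Keep each entry $y_{ij}=y_{ji}$ independently with probability $\theta_{ij}$. Let $Y'$ consist of the kept entries of modulus at most $1$, and $Y''$ of the other kept entries. Then $q=q'+q''$, where $nq'=\E\Tr(Y')^2$ and $nq''$ is the expected number of non-zero entries of $Y''$.

With $v_i=\sum_j\E(y_{ij}')^2\le\frac14$, we have $\E\Tr(Y')^4\le2\sum_i(v_i^2+v_i)\le3nq'$. Since $\lambda^2\wedge1\ge\frac23(\lambda^2-\lambda^4/6)$, it follows that $\mathcal N(Y')\ge q'/3$.

Given that $y_{ij}''\ne0$, rows $i$ and $j$ of $Y''$ have no other non-zero entries with probability at least $\frac12$. Each such isolated entry accounts for an eigenvalue of modulus greater than $1$. So $\mathcal N(Y'')\ge q''/2$. By \eqref{eq:mask}, $q\le20\,\mathcal N(W)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Assumption N(ii), $A_n$ is the sum of a matrix of rank $o(n)$ and a matrix of norm $o(1)$. So $d(\E\mu_{W_n},\E\mu_{\Xi_n})\to0$. By N(i), $\max|a_{ij}|\to0$ and $\max\E[\xi_{ij}^2\wedge1]\to0$. Lemma \ref{lem:centre} thus applies to all entries when $n$ is large.

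\step1 We show that \eqref{eq:T} implies tightness of both sequences, and that
\begin{equation}\label{eq:acc}
d(\E\mu_{W_n},\mu_{K_n})\to0 .
\end{equation}
Fix $\eps>0$, and take $L\ge2$ with $\tau(\Xi_n/L)\le\eps$ for large $n$. Let $J$ attain the minimum. Then $\sum_{j\notin J}\E[(\xi_{ij}/L)^2\wedge1]\le1$ for each $i\notin J$, since otherwise moving $i$ into $J$ would lower the minimum. Put $y_{ij}=\xi_{ij}\one\{|\xi_{ij}|\le L,\ i,j\notin J\}$. Then $\sum_j\E y_{ij}^2\le L^2$ and $\max\E y_{ij}^2\to0$. By Lemma \ref{lem:centre},
\[
\frac1n\sum_{i,j}(\E y_{ij})^2\le C_L\max_{i,j}\E[\xi_{ij}^2\wedge1]\to0 .
\]
So Lemma \ref{lem:bounded} gives $d(\E\mu_{Y_n},\mu_{K[Y_n]})\to0$. Both of these laws have second moment at most $L^2$. By Lemma \ref{lem:cut}, they lie within distance $2\eps$ of $\E\mu_{\Xi_n}$ and $\mu_{K_n}$ respectively. Since $\eps$ is arbitrary, both claims follow.

\step2 We show that tightness of either sequence implies \eqref{eq:T}. By Lemmas \ref{lem:centre} and \ref{lem:tight},
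\[
\tau(\Xi_n/2L)\le1040\,\mathcal N(W_n/L)
\]
for $L\ge1$ and large $n$. This settles the case of $\E\mu_{W_n}$.

For $\mu_{K_n}$, let $h_1,\dots,h_n$ solve \eqref{eq:rde}, and put $J=\{i:\PP(h_i<\frac12)>\frac12\}$. Then $|J|/n\le4(1-m_{K_n}(w))$. By \eqref{eq:id},
\[
1-m_{K_n}(w)=\frac1n\sum_{i,j}\E\Big[\frac{\xi_{ij}^2h_ih_j'}{w+\xi_{ij}^2h_ih_j'}\Big]\ge\frac1{8n}\sum_{i,j\notin J}\E\Big[\frac{\xi_{ij}^2}{4w}\wedge1\Big].
\]
So $\tau(\Xi_n/2\sqrt w)\le12(1-m_{K_n}(w))$. If $\mu_{K_n}$ is tight, this tends to $0$ as $w\to\infty$, uniformly in $n$. Part (a) is proved. A convergent sequence is tight, so (b) follows from (a) and \eqref{eq:acc}.

\step3 Suppose \eqref{eq:sc} holds. Let $K_n'$ be the profile of $\Xi_n$ with the rows and columns in $J_n$ set to zero. For bounded continuous $f(t)$,
\[
\Big|\frac{tf(t)}{1+t}-f(0)\,t\one\{t\le1\}\Big|\le\eta(\eps)\,t\one\{t\le1\}+2\|f\|_\infty\one\{t>\eps^2\},
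\]
where $\eta(\eps)\to0$ as $\eps\to0$. So \eqref{eq:sc} gives $\int|K'_{n,x}(f)-f(0)|\,dx\to0$. By Lemmas \ref{lem:cont} and \ref{lem:exist}, $\mu_{K_n'}\to\musc$. Lemma \ref{lem:cut} and part (b) show that $\musc$ is the LSD.

\step4 Conversely, suppose $\mu_{K_n}\to\musc$. Take $w=1$. We have $\int(1+\lambda^2)^{-1}d\nu_k\ge\frac1{10}\nu_k([-3,3])$. Markov's inequality, followed by $k\to\infty$ in Lemma \ref{lem:exist}, gives
\[
\frac1n\sum_i\PP(h_i<\tfrac1{20})\le2\mu_{K_n}(|\lambda|\ge3)\to0 .
\]
So there are $\delta_n\to0$ such that $J_n=\{i:\PP(h_i<\frac1{20})>\delta_n\}$ has size $o(n)$.

Let $i\notin J_n$ and $\delta_n\le\frac12$. Then $\PP(S_i>19)\le\delta_n$. In the Poisson sum $S_i$, keep only the terms of type $j\notin J_n$ with $h\ge\frac1{20}$. This shows that $20S_i$ stochastically dominates a compound Poisson variable $\Sigma_i$ with L\'evy measure $\frac12\sum_{j\notin J_n}\PP(\xi_{ij}^2\in dt)$. Hence $\PP(\Sigma_i>380)\le\delta_n$.

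The number of jumps of $\Sigma_i$ larger than $\eps^2$ is Poisson. It exceeds $380/\eps^2$ with probability at most $\delta_n$, so its mean tends to $0$, uniformly in $i$. Also $\E e^{-\Sigma_i}\ge\frac12e^{-380}$. Thus
\[
\max_{i\notin J_n}\sum_{j\notin J_n}\PP(|\xi_{ij}|>\eps)\to0,\qquad
\max_{i\notin J_n}\sum_{j\notin J_n}\E[\xi_{ij}^2\wedge1]\le C .
\]
This proves the first half of \eqref{eq:sc}.

We finish with the fourth moment argument of \cite{BSSS,Chin}. Put $y_{ij}=\xi_{ij}\one\{|\xi_{ij}|\le1,\ i,j\notin J_n\}$ and $v_i=\sum_j\E y_{ij}^2$. By Lemma \ref{lem:cut}, $\mu_{K[Y_n]}\to\musc$. By \eqref{eq:mom}, all its moments are bounded in $n$, so $\beta_2\to1$ and $\beta_4\to2$. Moreover $\beta_2=n^{-1}\sum v_i$ and $\beta_4\ge2n^{-1}\sum v_i^2$. Hence $n^{-1}\sum(v_i-1)^2\le\beta_4/2-2\beta_2+1\to0$, and (c) is proved.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:profile}}]
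Deleting rows and columns does not increase singular values, so $W_n^B$ satisfies Assumption N. Its centred profile is $K_n^{B_n}$, where $B_n$ is the union of the $I_i$ with $i/n\in B$. The sets $B_n$ and $B$ differ in measure $O(1/n)$.

\step1 Suppose $K_n\to K$. The functions $K_{n,y}(1)$ are uniformly integrable. So $\one_{B_n}$ and $\one_B$ may be replaced by one continuous function at an arbitrarily small cost in \eqref{eq:conv}. Hence $K_n^{B_n}\to K^B$. Part (a) follows from Lemma \ref{lem:exist} and Theorem \ref{thm:main}(b).

\step2 Let $K$ be as in (b), with masses at most $C$. Put $\Phi(x,y;s)=\Phi_{\kappa_{xy}}(s)$ and $D_x^B(s)=\int_B\Phi(x,y;s)\,dy$. We claim that, if $B$ has measure $\eps$,
\begin{equation}\label{eq:expand}
1-m_{K^B}(w)=\int_B\int_0^\infty we^{-sw}\big(D_x^B(s)-D_x^B(s)^2\big)\,ds\,dx+O(\eps^4),
\end{equation}
where the constant depends only on $C$ and $w$.

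Let $h_x,S_x,\rho_x$ refer to $K^B$, and write $D=D^B$. For $x\in B$ we have $\rho_x\le D_x\le C\eps(1+s)$ and
\[
\E[1-h_x]=\int_0^\infty we^{-sw}(1-e^{-\rho_x(s)})\,ds=O(\eps).
\]
By concavity, $\Phi(x,y;sh)\ge h\Phi(x,y;s)$. So $\rho_x=D_x+O(\eps^2(1+s))$, and therefore $1-e^{-\rho_x}=\rho_x-D_x^2/2+O(\eps^3(1+s)^3)$. For the linear term, a change of variable and an integration by parts give
\[
\int_0^\infty we^{-sw}\Phi(x,y;sh_y)\,ds=\int_0^\infty e^{-s(w+S_y)}\partial_s\Phi(x,y;s)\,ds .
\]
Take expectations, integrate over $B^2$, and use symmetry. Since $e^{-\rho_y}=1-D_y+O(\eps^2(1+s)^2)$,
\begin{align*}
\int_B\int_0^\infty we^{-sw}\rho_x(s)\,ds\,dx&=\int_B\int_0^\infty e^{-sw}e^{-\rho_y(s)}D_y'(s)\,ds\,dy\\
&=\int_B\int_0^\infty we^{-sw}\big(D_y-D_y^2/2\big)\,ds\,dy+O(\eps^4).
\end{align*}
This proves \eqref{eq:expand}. The same expansion holds for $K_n$, with functions $\Phi_n$ and $D_n^B$.

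\step3 Divide $[0,1]$ into $k=2^l$ equal intervals $B_1,\dots,B_k$. Let $B$ be a union of one or two of them. The hypothesis of (b), Theorem \ref{thm:main}(b) and \eqref{eq:expand} give
\begin{equation}\label{eq:cells}
\limsup_n\Big|\int_B\int_0^\infty we^{-sw}\big(D_{n,x}^B-D_x^B-(D_{n,x}^B)^2+(D_x^B)^2\big)\,ds\,dx\Big|=O(k^{-4}).
\end{equation}
The squares contribute $O(k^{-3})$. By symmetry, the integral of $e^{-sw}(\Phi_n-\Phi)$ over any $B_a\times B_b\times(0,\infty)$ is then $O(k^{-3})$ in the limit. Sum over at most $k^2$ pairs and let $k\to\infty$. The integral over every dyadic rectangle thus tends to $0$. Since $w$ is arbitrary and $\Phi_n\le C(1+s)$, we conclude that $\Phi_n\to\Phi$ weakly in $L^2(dx\,dy\,e^{-s}ds)$.

Now take $w=1$ in \eqref{eq:cells}. The linear terms cancel in the limit. Weak convergence then gives
\[
\limsup_n\|\one_B(x)(D_n^B-D^B)\|^2=O(k^{-4})
\]
in $L^2(dx\,e^{-s}ds)$. For $x\in B_a$ and $b\ne a$, write $D^{B_b}=D^{B_a\cup B_b}-D^{B_a}$. For dyadic $q$, the Cauchy--Schwarz inequality gives $\limsup_n\|D_n^{[0,q]}-D^{[0,q]}\|^2=O(k\cdot k^2\cdot k^{-4})$. So this limit is $0$.

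Every subsequence therefore has a further subsequence along which, for almost every $x$, $D_{n,x}^{[0,q]}(s)\to D_x^{[0,q]}(s)$ for all dyadic $q$ and almost all $s$. By the continuity theorem for Laplace exponents, $K_{n,x}([0,q]\times\cdot)\to K_x([0,q]\times\cdot)$ weakly. Hence $K_{n,x}\to K_x$ weakly. Dominated convergence gives \eqref{eq:conv}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:iid}}]
We begin with uniqueness.

\step1 Let $\kappa_0\ne\kappa_1$, and let $F$ be as in Lemma \ref{lem:key}. Choose $s>0$ with $\Phi_{\kappa_0}(s),\Phi_{\kappa_1}(s)<1/32$. Put $L=2/s+1/s^2$, and take $w_0$ from Lemma \ref{lem:key}.

For $i=0,1$, let $\kappa_i^r$ be the image of $\kappa_i$ under $t\mapsto(t\vee r^{-1})\wedge r$. Let $F^r$ be the function attached to this pair. As $r\to\infty$, $\Phi_{\kappa_i^r}\to\Phi_{\kappa_i}$ locally uniformly on $[0,\infty)$, and all these functions are bounded by a fixed multiple of $1+s$. Hence
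\[
\eps_r:=\sup_{\re z\ge\re w_0}\frac{\re z}{\re w_0}\,|F^r(z)-F(z)|\to0 .
\]
For large $r$, the functions $Z_n$ that Lemma \ref{lem:match} provides for $\kappa_0^r,\kappa_1^r$ satisfy $\PP(Z_n\notin\mathcal Z_L)\le1/8$. By the Schwarz--Pick lemma, replacing $F^r$ with $F$ changes $Z_n'(w_0)F^r(Z_n(w_0))$ by at most $\eps_r$. So Lemmas \ref{lem:match} and \ref{lem:key} give
\[
|G_{\kappa_0^r}(w_0)-G_{\kappa_1^r}(w_0)|\ge\tfrac12|F(w_0)|-\eps_r .
\]
Let $r\to\infty$ and use Lemma \ref{lem:exist}. We obtain $G_{\kappa_0}(w_0)\ne G_{\kappa_1}(w_0)$, which proves (a).

\step2 Let $X,X'$ be independent copies of an entry. We show that
\begin{equation}\label{eq:apriori}
n\E[(X-X')^2\wedge1]=O(1)
\end{equation}
if the LSD exists, and also if $T_n=\sum_j(x_{1j}-x_{2j})$ converges in distribution. For an array $Y$ with identically distributed entries,
\begin{equation}\label{eq:tauiid}
\tau(Y)\ge\min\{\tfrac12,\ \tfrac n4\E[y_{11}^2\wedge1]\}.
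\end{equation}
If the LSD exists, choose $L$ with $\sup_n80\,\mathcal N(W_n/L)<\frac12$. Then Lemma \ref{lem:tight} and \eqref{eq:tauiid} give \eqref{eq:apriori}.

The entry $x_{12}=x_{21}$ cancels in $T_n$, so $T_n$ has characteristic function $|\varphi_n|^{2(n-1)}$. If $T_n$ converges, this is at least $\frac12$ on some interval $[0,\delta]$ for large $n$. On that interval, $(n-1)\E[1-\cos u(X-X')]\le\log2$. Integrating over $u$ gives \eqref{eq:apriori}.

\step3 Assume \eqref{eq:apriori}. Subtract a median from all the entries. This changes $W_n$ by a matrix of rank at most one, and does not change $|\varphi_n|$. Now N(i) holds by the symmetrisation inequality, and N(ii) holds because $\rank A_n\le1$. By Lemma \ref{lem:centre}, $\E[\xi_{11}^2\wedge1]=O(1/n)$. So $K_n=dx\,dy\,\kappa_n(dt)$, with $\kappa_n$ of bounded mass.

The second part of Lemma \ref{lem:centre} gives $1-\E e^{iu\xi_{11}}=O(1/n)$. Therefore
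\[
n\log|\varphi_n(u)|=-\int\frac{1+t}t(1-\cos u\sqrt t)\,\kappa_n(dt)+o(1).
\]
By the continuity theorem for infinitely divisible laws \cite[\S19]{GK}, $T_n$ converges if and only if $\kappa_n$ converges weakly to a finite measure $\kappa$. In that case \eqref{eq:LK} holds, and the LSD is $\mu_\kappa$ by Theorem \ref{thm:profile}(a). Conversely, \eqref{eq:LK} implies that $T_n$ converges, by L\'evy's theorem.

Finally, suppose $W_n$ has LSD $\mu$. By \eqref{eq:T} and \eqref{eq:tauiid}, $\lim_L\limsup_nn\PP(|\xi_{11}|>L)=0$. So $\kappa_n$ is tight. By Theorem \ref{thm:main}(b) and Lemma \ref{lem:exist}, every subsequential limit $\kappa$ satisfies $\mu_\kappa=\mu$. By (a) there is only one such $\kappa$. Hence $\kappa_n$ converges, and (b) is proved.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:fixed}}]
The normalised sum has characteristic function $|\varphi_n|^{2n}$, and $\mu_\kappa=\delta_0$ exactly when $\kappa=0$. So the equivalence follows from Theorem \ref{thm:iid}. A non-degenerate limit of normalised i.i.d.\ sums is stable \cite[\S33]{GK}. The LSD depends only on this limit, so it can be computed with stable entries. Result \ref{res:fixed} identifies it.
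\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Result \ref{res:bsss} and the exact role of Carleman's condition}

Apply our results to the array $(y_{ij})$ of Result \ref{res:bsss}. Assume its condition (i). In place of (ii), assume only that $\max|\E y_{ij}|=o(n^{-1/2})$. Since $|a_{ij}-\E y_{ij}|\le\E y_{ij}^2=O(1/n)$, we have $\max|a_{ij}|=o(n^{-1/2})$, and Assumption N holds. By Minkowski's inequality, $n\E\xi_{ij}^{2k}-n\E y_{ij}^{2k}\to0$ uniformly.

Each $g_{2k}$ is almost everywhere continuous. So for almost every $(x,y)$, with $(x,y)\in I_i\times I_j$, the measures $nt\,\PP(\xi_{ij}^2\in dt)$ have moments that converge to $g_2(x,y),g_4(x,y),\dots$. In place of (iii), assume only that for almost every $(x,y)$ these are the moments of a unique measure $\gamma_{xy}$ on $[0,\infty)$. Dominated convergence then gives
\[
K_n\to dx\,dy\,\frac{\gamma_{xy}(dt)}{1+t},
\]
and Theorem \ref{thm:profile}(a) gives the LSD. It passes to $W_n$ by \eqref{eq:rank}. Condition (iii) implies this uniqueness. Indeed, it gives $\sum_kg_{2k}^{-1/2k}=\infty$, hence $\sum_kg_{2k+2}^{-1/2k}=\infty$, which is Carleman's criterion on the half-line.

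For i.i.d.\ entries, where each $g_{2k}$ is a constant $C_{2k}$, this condition cannot be weakened. Suppose that two measures $\gamma\ne\gamma'$ on $[0,\infty)$ both have moments $C_2,C_4,\dots$, as happens for the lognormal moments. Let $\gamma_n$ be the image under $t\mapsto t\vee n^{-1/2}$ of $\gamma$ for even $n$, and of $\gamma'$ for odd $n$. For large $n$, take symmetric entries with $\PP(x_{ij}^2\in dt)=\gamma_n(dt)/(nt)$ on $t>0$. Then $n\E x_{ij}^{2k}\to C_{2k}$ for all $k$, and the odd moments vanish. But by Theorem \ref{thm:iid}(a), the limits along even and odd $n$ differ. So \emph{convergence of the moments guarantees an LSD if and only if the Stieltjes moment problem for $C_2,C_4,\dots$ is determinate.}

\subsection{Result \ref{res:chin} and Assumption N}

Under the hypotheses of Result \ref{res:chin}, discard the entries larger than $\eps_n$ in modulus, where $\eps_n\to0$ slowly. This is a perturbation of expected rank $o(n)$, after which Assumption N holds. The margin hypothesis makes the sets $J_n$ in \eqref{eq:sc} irrelevant. So Theorem \ref{thm:main}(c) recovers Result \ref{res:chin} for real entries. It also shows that, outside $o(n)$ rows, the Lindeberg-type hypothesis is a consequence of the semi-circular law.

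Neither part of Assumption N can be dropped from Theorem \ref{thm:main}(b). The matrix with random signs next to the diagonal, and zeros elsewhere, violates only (i). Its LSD has fourth moment $6$, while \eqref{eq:mom} gives $10$ in the limit. A deterministic symmetric orthogonal matrix with entries $O(n^{-1/2})$ violates only (ii). Its eigenvalues are $\pm1$, while $\mu_{K_n}=\delta_0$.

\subsection{Row sums do not decide the inhomogeneous case}

One might hope that Theorem \ref{thm:iid} extends to all arrays that satisfy Assumption N, with the law of a uniformly chosen row sum as the criterion. This is false in both directions.

Let $\eps_{ij}$ be independent random signs, and let $U$ be uniform on $[0,1]$. The triangular matrix with entries $n^{-1/2}\eps_{ij}\one\{i+j\le n+1\}$ has an LSD with even moments $k^k/(k+1)!$; see \cite{BBGH}. A uniformly chosen row sum is asymptotically normal with random variance $U$.

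Next, let $v\ge0$ be bounded and monotone on $[0,1]$, and consider the band matrix with entries
\[
\eps_{ij}\Big(\frac{v((i+j)/2n)}{2\sqrt n}\Big)^{1/2}\one\{|i-j|\le\sqrt n\}.
\]
Its profiles converge to $dx\,v(x)\,\delta_x(dy)\,\delta_0(dt)$. By Theorem \ref{thm:profile}(a), its LSD is a mixture of semi-circular laws, with even moments $\frac{(2k)!}{k!(k+1)!}\E v(U)^k$. A uniformly chosen row sum is asymptotically normal with random variance $v(U)$.

For $v(x)=x$, the two matrices have the same limiting row sum law. Their LSDs differ, since the sixth moments are $9/8$ and $5/4$.

For the other direction, let $b(t)=\frac12\coth\frac t2-\frac1t$, which increases from $0$ to $\frac12$. Binet's formula for $\log\Gamma$ and Frullani's integral give
\[
\frac{k^k\,k!}{(2k)!}=\Big(\frac e4\Big)^k\exp\Big(-\int_0^\infty(1-e^{-kt})\,\frac{b(t)-b(t/2)}t\,dt\Big).
\]
The right side is $\E V^k$ for $V=\frac e4e^{-Y}$, where $Y\ge0$ is compound Poisson. Take $v$ to be the quantile function of $V$. Then the band matrix has the same LSD as the triangular matrix. But $V\le e/4<1$, so the limiting row sum laws differ.

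Now use the triangular matrix for even $n$ and a band matrix for odd $n$. With the first choice of $v$, the row sums converge and there is no LSD. With the second, the LSD exists and the row sums do not converge. This is why the general criterion in Theorem \ref{thm:main}(b) is stated through $\mu_{K_n}$, and why the converse in Theorem \ref{thm:profile}(b) uses submatrices.

\end{document}
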